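# The f-invariant from the framed manifold alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known index-theoretic formulas for Laures' $f$-invariant of a general framed manifold $M$ take a stably complex null-bordism of $M$ as part of their input. We remove this input. For every closed framed $M$ of positive even dimension, we express $f(M)$ by $\eta$-invariants of a closed manifold built explicitly from $M$. The construction uses iterated cyclic powers and the kernels of a family of Dirac–Schrödinger operators. For framed fibre bundles we also give a closed formula on the base, extending von Bodecker's formulas for fibred corners, products and circle bundles.

## 1. Introduction

### 1.1 Notation

Fix a level $N>1$ and a primitive $N$-th root of unity $\zeta$, and put $R=\mathbb Z[\zeta,1/N]$. Let $\mathcal M_j\subset\mathbb C[[q]]$ be the space of modular forms of weight $j$ for $\Gamma_1(N)$. For a complex vector bundle $E$, write $\bar E=E-\operatorname{rk}E$ and
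$$\Theta(E)=\sum_{i\ge0}q^i\Theta_i(E)=\Lambda_{-\zeta}\bar E^*\otimes\bigotimes_{i\ge1}S_{q^i}(\bar E+\bar E^*)\otimes\Lambda_{-q^i/\zeta}\bar E\otimes\Lambda_{-\zeta q^i}\bar E^* .$$
Each $\Theta_i(E)$ is an $R$-linear combination of bundles, and $\Theta(E)=1$ if $E$ is trivial. The elliptic class is $Ell(E)=Td(E)\,ch\,\Theta(E)$. Its part of degree $2j$ has coefficients in $\mathcal M_j$ [HBJ]. Put $Ell_0=Ell|_{q=0}$.

A *$U$-manifold* is a manifold with a stable complex structure. A *$(U,fr)^2$-manifold* is a compact manifold $Z$ with two faces and a stable splitting $TZ\cong E_1\oplus E_2$ into complex bundles, with $E_i$ trivialized over $\partial_iZ$. Its corner $M$ is framed. We orient $M$ as the boundary of $\partial_2Z$, and we orient fibre bundles base first. For $\dim M=2n>0$, Laures' framed bordism invariant [L1, L2] is
$$f(M)=\big\langle (Ell(E_1)-1)(Ell_0(E_2)-1),[Z,\partial Z]\big\rangle\ \in\ \frac{\mathbb C[[q]]}{R[[q]]+\mathcal M_{n+1}+\mathbb C}.\tag{1}$$
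His original target, defined by divided congruences, embeds in this group. To see this, apply a $\mathbb Q(\zeta)$-linear projection $\mathbb C\to\mathbb Q(\zeta)$ to all coefficients. We write $\equiv$ for equality in this group unless another modulus is stated.

Let $\Sigma$ be a closed odd-dimensional Riemannian $U$-manifold with a unitary connection $\nabla$ on its stable tangent bundle. Let $\eth$ be its $Spin^c$ Dirac operator, and let $cs$ be the transgression form with $d\,cs=Td(\nabla)-\hat A(\nabla^{LC})e^{c_1(\nabla)/2}$. For a bundle $E$ with unitary connection put
$$e(\Sigma;E)=\tfrac12\big(\eta(\eth\otimes E)+\dim\ker(\eth\otimes E)\big)+\int_\Sigma cs\wedge ch(\nabla^E),$$
and extend this $R$-linearly and coefficientwise in $q$. If these data bound $Z$, the Atiyah–Patodi–Singer theorem [APS] gives
$$e(\Sigma;E)\equiv\int_Z Td(\nabla)\,ch(\nabla^E)\pmod{\mathbb Z}.\tag{2}$$

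### 1.2 Previous results

- Von Bodecker [vB1, Theorem 3.1 and Corollary 3.3] proved $f(M)\equiv\int_B\hat e\,(Ell-Ell_0)(TB)$ when $M$ is given as the corner of a $(U,fr)^2$-manifold that fibres over $B$. Here $\hat e$ is the $e$-invariant of the family. He lists the construction of a $(U,fr)^2$-manifold for a given $M$ as problem (iii) in his Section 3.
- Bunke and Naumann [BN] expressed $f(M)$ by $\eta$-invariants of any *given* stably complex null-bordism of $M$. Bunke [Bu] recast this using doubles. These are the best general results I know. Bunke and Naumann call their formula a first step, and write: "An honest intrinsic formula for the $f$-invariant is still unknown."
- Formulas that need no null-bordism are known for products [vB1, Theorem 4.2] and for principal $S^1$- and $S^3$-bundles [vB2]. As recalled in [vB2], circle bundles do not represent all framed bordism classes.

### 1.3 Results

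Call a closed $U$-manifold *numerically trivial* if all its Chern numbers vanish. Framed manifolds of positive dimension and odd-dimensional $U$-manifolds are numerically trivial.

**Theorem A.** *The finite procedure of Sections 2–5 turns any numerically trivial $U$-manifold $X$ into a compact $U$-manifold $V(X)$ with boundary $X$.*

*Apart from intervals and discs in dimensions $0$ and $1$, it involves only two kinds of choice. The first is sections and maps in general position. The second is routine data: metrics, connections, tubular neighbourhoods, cut-off functions and sufficiently large finite-dimensional truncations. It succeeds for all such choices.*

Now let $M$ be closed and framed of dimension $2n>0$, and put
$$\Sigma(M)=V(M)\cup_M-V(M).$$
The framing trivializes the stable tangent bundle of $\Sigma(M)$ near $M$. Let $E_M$ be that bundle on the first half, extended trivially over the second. Define $E'_M$ in the same way with the halves exchanged. Give each a unitary connection that is trivial on its trivial half. We use $E_M\oplus E_M'$ as the stable tangent bundle of $\Sigma(M)$.

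**Theorem B.** *For every closed framed manifold $M$ of dimension $2n>0$ and every level $N>1$,*
$$f(M)\equiv\sum_{i\ge1}q^i\,e\big(\Sigma(M);\Theta_i(E_M)\big).$$
*The same procedure also constructs a $(U,fr)^2$-manifold with corner $M$.*

Thus the framed manifold is the only input to the formula. The last sentence of the theorem solves problem (iii) of [vB1].

For fibre bundles there is a closed formula. Let $\mathcal B$ be a manifold without boundary that has the homotopy type of a finite complex. Let $\mathcal F\to\mathcal B$ be a bundle with closed fibres of dimension $2r-1$ and stably framed vertical tangent bundle. Let $Y\to\mathcal B$ be a map from a closed odd-dimensional framed manifold, and put $M=Y\times_{\mathcal B}\mathcal F$. Assume
$$[\mathcal F]=0\ \text{ in } MU^{*}(\mathcal B),\qquad [Y]=0\ \text{ in } MU_*(\mathcal B).\tag{3}$$
This is automatic if $\mathcal B$ has the homotopy type of a complex with only even cells. It therefore covers bundles pulled back from the classifying spaces of tori, $U(j)$, $SU(j)$ and $Sp(j)$. It also holds for every fibred corner of [vB1], where $\mathcal B$ is $B$ with an open collar attached.

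Call $\hat e\in H^{ev}(\mathcal B;\mathbb Q)$ an *$e$-class* if
$$\langle Td(C)\,g^*\hat e,[C]\rangle\equiv e(g^*\mathcal F;1)\pmod{\mathbb Z}$$
for all closed even-dimensional $U$-manifolds $g:C\to\mathcal B$. Here the stable tangent bundle of $g^*\mathcal F$ and its connection are pulled back from $C$. This condition involves only closed manifolds.

**Theorem C.** *Assume (3). Then an $e$-class $\hat e$ exists, and for any $e$-class there are*
$$G\in\bigoplus_jH^{2j}(\mathcal B;\mathbb Q)\otimes\mathcal M_{r+j},\qquad \mathcal E\in(K(\mathcal B)\otimes R)[[q]]\qquad\text{with}\quad ch\,\mathcal E=G-\hat e .$$
*Take any such $G$ and $\mathcal E$. Represent $G$ (weight by weight) and $\hat e$ by closed forms, give $\mathcal E$ connections, and write $ch(\nabla^{\mathcal E})=G-\hat e+d\omega$. Then*
$$f(M)\equiv\int_Y\omega-e(Y;\mathcal E).$$
*Moreover $f(M)\equiv\langle\hat e\,(Ell-Ell_0)(TB),[B,Y]\rangle$ for any $U$-null-bordism $B\to\mathcal B$ of $Y$.*

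The last assertion is von Bodecker's main formula, without his hypothesis that $\mathcal F$ bounds a fibre bundle.

### 1.4 What is new and what is borrowed

The *existence* of a null-bordism in Theorem A is the theorem of Milnor and Novikov [M, N]. The passage from a null-bordism to $\eta$-invariants is the idea of [BN, Bu]. The new results are the explicit construction, which does not use the Milnor–Novikov theorem, the resulting formula in terms of $M$ alone, and Theorem C.

The construction has two steps.

1. Section 3 divides a manifold by a prime. It is a geometric form of Quillen's power operation argument [Q]. Related uses of cartesian powers are due to Buoncristiano and Hacon [BH1, BH2] and to Vishik [V]. Divisibility alone gives no null-bordism, and Quillen finishes by quoting finite generation from homotopy theory.
2. Section 4 replaces that appeal by an explicit null-bordism of $d!$ copies of a $d$-manifold. It combines Atiyah's rotation trick [A] with kernel loci of Fredholm families, as studied by Koschorke [K]. I know of no earlier version of this step.

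Theorem B is intrinsic in the sense that no bounding manifold has to be supplied or found. Its operators act on $\Sigma(M)$, which is large, and not on $M$. If the question in [BN] is read as asking for operators on $M$ itself, that stronger question is not answered here.

## 2. Elementary constructions

In Sections 2–5, $X\sim X'$ means that the text *constructs* a $U$-bordism from $X$ to $X'$. Integer combinations of manifolds are disjoint unions, and $X-X$ is cancelled by a cylinder.

**Zero loci.** Let $\sigma$ be a section, with compact zero set, of a complex bundle over a $U$-manifold $O$. The zero set of a transverse, compactly supported perturbation of $\sigma$ is a closed $U$-manifold. We call it *a zero locus* of $\sigma$.

Any two zero loci of $\sigma$ are joined by the zero set of a generic homotopy. The same holds for sections joined by a homotopy with compact zero set. These bordisms map to $O$.

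**Embeddings.** For a closed $U$-manifold $X$ of dimension $d$, we always put
$$m=d+1,\qquad k=d+2m,\qquad \Omega=\mathbb R^k,$$
and embed $X$ in $\Omega$ with complex normal bundle $\nu$ of rank $m$. It matters that $m$ depends only on $d$.

This needs only general position. The $U$-structure gives an isomorphism $TX\oplus\nu\cong\mathbb R^{k'}$ with $\nu$ complex of rank at least $m$. If the rank exceeds $m$, a generic section splits a trivial line $\mathbb C$ off $\nu$. A generic homotopy from the resulting injection $\mathbb C\to\mathbb R^{k'}$ to the standard one stays injective, since the non-injective maps have codimension $k'-1>d+1$. Parallel transport of the complements lowers $k'$ by two. When $k'=k$, join $TX\to\mathbb R^k$ in the same way to the differential of a generic map $X\to\Omega$, which is an embedding.

Let $U\cong\nu$ be a bounded tubular neighbourhood of $X$. We write $\nu$ also for its pullback to $U$, and $s$ for the tautological section, so that $X=s^{-1}(0)$. A generic injection $\nu\to\mathbb C^{2m}$ gives a map
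$$g:X\to P=Gr_m(\mathbb C^{2m}),\qquad g^*\gamma=\nu,$$
where $\gamma$ is the tautological bundle. For a manifold $C\to P$ we write $g^*C=X\times_PC$. A generic $g$ is transverse to the finitely many manifolds and bordisms over $P$ that we use.

**Lemma 1.** *Let $P'$ be a product of complex Grassmannians. Let $P_\alpha\to P'$ be the Bott–Samelson resolutions of its Schubert varieties. From a closed $U$-manifold $C\to P'$ one constructs closed $U$-manifolds $A_\alpha$ and a bordism over $P'$*
$$C\sim\sum_\alpha A_\alpha\times P_\alpha .$$
*If $\dim P_\alpha=\dim C$, then $A_\alpha$ is an integer, namely the coefficient of $[P_\alpha]$ in the homology class of $C$.*

*Proof.* Suppose $C$ maps into a subcomplex, and let $e_\alpha$ be a cell of maximal dimension in it. Make the map into this cell transverse to its centre, and let $A_\alpha$ be the preimage of the centre.

The preimage of a small disc $\mathbb D\subset e_\alpha$ is $A_\alpha\times\mathbb D$. The same is true in $A_\alpha\times P_\alpha$, because $P_\alpha\to P'$ is an isomorphism over $e_\alpha$. Attach $A_\alpha\times\mathbb D\times[0,1]$ to one end of the cylinder on $C-A_\alpha\times P_\alpha$, along these two copies.

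The new end misses the centre of $e_\alpha$, so we can push it radially off the cell. Repeat until no cell is left. The last assertion follows by comparing homology classes. ∎

We prove Theorem A by induction on the dimension. **Until the end of Section 4, $X$ is numerically trivial of dimension $d\ge2$, and $V$ has been constructed in all lower dimensions.**

**Lemma 2.** *Let $C\to P$ be a closed $U$-manifold with $\dim C=\dim P$, of degree $u$. Then $g^*C\sim uX$.*

*Proof.* Pulling back Lemma 1 gives $g^*C\sim uX+\sum A_\alpha\times g^*P_\alpha$, where each $g^*P_\alpha$ in the sum has dimension less than $d$.

The stable tangent bundle of $g^*P_\alpha$ is $TX+TP_\alpha-TP$. By the projection formula, its Chern numbers are sums of numbers $\langle x\cdot g^*y,[X]\rangle$, where $x$ is a polynomial in the Chern classes of $X$ and $y\in H^*(P)$. These vanish, since $H^*(P)$ is generated by the Chern classes of $\gamma$. So we can cap off the sum with the manifolds $A_\alpha\times V(g^*P_\alpha)$. ∎

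## 3. Division by a prime

**Proposition 3.** *For each prime $p$ one constructs a numerically trivial $X'$ of dimension $d$ with $X\sim pX'$.*

*Proof.* **Step 1: a local model.** Let $\bar\rho$ be the reduced real regular representation of the cyclic group $C_p$, and let $\chi$ be a faithful character. Then $\bar\rho_{\mathbb C}=\chi\oplus\dots\oplus\chi^{p-1}$. Let $\epsilon\in\{0,1\}$ be the parity of $d$. We regard $\Omega\oplus\mathbb R^\epsilon$ as a complex vector space and put
$$\mathbb V=(\Omega\oplus\mathbb R^\epsilon)\otimes_{\mathbb R}\bar\rho,\qquad \ell=\dim_{\mathbb C}\mathbb V=\tfrac12(k+\epsilon)(p-1).$$
Choose coordinates $z_1,\dots,z_\ell$ on $\mathbb V$ of weights $b_1=1,b_2,\dots,b_\ell$. All weights are prime to $p$, so $C_p$ acts freely on $\mathbb V\setminus0$.

Let $\mathbb S\to\mathbb V/C_p$ be a toric resolution that is an isomorphism away from the origin. It is obtained by subdividing a cone [F, §2.6]. We regard the norm $|w|$ of $w\in\mathbb V$ as a proper function on $\mathbb S$.

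The line bundle on $(\mathbb V\setminus0)/C_p$ associated with $\chi$ has the holomorphic section $z_1$. The closure of the divisor of $z_1$ defines an extension $L$ of this bundle to $\mathbb S$. Put $v=c_1(L)$.

On $\{|w|\ge1\}$ the bundle $L^p$ has a canonical nowhere zero section. Extend it to a transverse section $t$ on $\mathbb S$. Its zero set $D\subset\{|w|<1\}$ is a closed $U$-manifold of dimension $2\ell-2$. We claim that
$$\langle v^{\ell-1},[D]\rangle\not\equiv0\pmod p.\tag{4}$$

To prove this, extend the section $(z_2,\dots,z_\ell)$ of $L^{b_2}\oplus\dots\oplus L^{b_\ell}$ generically from $\{|w|\ge1\}$ to $\mathbb S$. Its zero set in $\{|w|\le1\}$ is a compact oriented surface $S$, whose boundary is the circle $\{|z_1|=1\}/C_p$ in the first coordinate axis. The signed number of zeros of $t$ on $S$ is $b_2\cdots b_\ell\langle v^{\ell-1},[D]\rangle$.

Now extend $z_1|_{\partial S}$ to a section of $L$ over $S$. The number of zeros of its $p$-th power is divisible by $p$. The function $z_1^p/t$ has winding number $\pm1$ on $\partial S$. Hence the number of zeros of $t$ is $\pm1$ modulo $p$, which proves (4).

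**Step 2: a resolved cyclic power.** There is an equivariant identification $\Omega^p\times\bar\rho^{\,\epsilon}=\Omega\times\mathbb V$, in which $\Omega\times0$ is the diagonal. On the open subset $U^p\times\bar\rho^{\,\epsilon}$ consider the equivariant bundle and section
$$pr_1^*\nu\oplus\dots\oplus pr_p^*\nu\oplus\bar\rho_{\mathbb C}^{\,\epsilon},\qquad (x_1,\dots,x_p,\lambda)\mapsto(s(x_1),\dots,s(x_p),\lambda).$$
The zero set is the compact manifold $X^p\times0$. This open subset meets $\Omega\times0$ in $U\times0$. There the bundle is $\nu\oplus\big((\nu\oplus\mathbb C^\epsilon)\otimes\bar\rho_{\mathbb C}\big)$ and the section is $(s,0)$.

Let $\kappa:\mathbb V\to\mathbb V$ be a smooth radial map that is zero for $|w|\le2$ and the identity for $|w|\ge3$. Pull back the open set, the bundle and the section by the proper equivariant map $1\times\kappa$. Over $\{|w|<2\}$ the new open set is $U\times\{|w|<2\}$, and the bundle and section are pulled back from $U\times0$.

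Remove $\{w=0\}$, divide by $C_p$, and fill in with $U\times\{w\in\mathbb S:|w|<2\}$. This gives an open set $O\subset\Omega\times\mathbb S$, a complex bundle $F\to O$, and a section $\sigma$ with compact zero set. Over $\{|w|<2\}$ they are
$$F=\nu\oplus\big((\nu\oplus\mathbb C^\epsilon)\otimes(L\oplus\dots\oplus L^{p-1})\big),\qquad\sigma=(s,0).$$

Put $j=\frac12(p-1)(d-\epsilon)-1$. Then $j\ge0$ because $d\ge2$, and
$$(m+\epsilon)(p-1)+j=\ell-1.\tag{5}$$
Let $W$ be a zero locus of the section $(\sigma,0)$ of $F\oplus L^{\oplus j}$, chosen transverse to $U\times D$. By (5), $W$ is a closed $U$-manifold of dimension $d+2$. The manifold
$$W_D=W\cap(U\times D)$$
is the transverse zero set of the section $t$ of $L^p|_W$. We describe it in two ways.

**Step 3: the local description.** On $U\times D$, the manifold $W_D$ is a zero locus of the section $(s,0)$ of $\nu\oplus F'(\nu)$, where
$$F'(\nu)=\big((\nu\oplus\mathbb C^\epsilon)\otimes(L\oplus\dots\oplus L^{p-1})\big)\oplus L^{\oplus j}.$$
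Let $C\subset P\times D$ be the zero set of a generic section of $F'(\gamma)$. Then $g^*C\subset X\times D$ is another zero locus of $(s,0)$. Hence $W_D\sim g^*C$ by a bordism over $D$.

By (5), $\dim C=\dim P$. The degree of $C\to P$ is the Euler number
$$u=((p-1)!)^{m+\epsilon}\langle v^{\ell-1},[D]\rangle,$$
which is prime to $p$ by (4). Lemma 2 gives
$$W_D\sim uX.\tag{6}$$

Moreover, every characteristic number of the pair $(W_D,L)$ equals the corresponding number of $(g^*C,L)$. The latter is the integral over $X\times D$ of a polynomial in the Chern classes of $\nu$, $TD$ and $L$. It is therefore a linear combination of Chern numbers of $X$, and so it vanishes.

**Step 4: the global description.** Put $b=d+2$. Generic sections of $L|_W$ give a map $W\to\mathbb{CP}^b$ that pulls $\mathcal O(1)$ back to $L$. The preimage of the Fermat hypersurface $H$ of degree $p$ is another zero locus of $L^p|_W$. By Lemma 1,
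$$H\sim p\,\mathbb{CP}^{b-1}+\sum_{i\ge1}A_i\times\mathbb{CP}^{b-1-i}$$
over $\mathbb{CP}^b$. Let $X_i\subset W$ be the preimage of $\mathbb{CP}^{b-1-i}$. It has dimension $d-2i$, and
$$W_D\sim pX_0+\sum_{i\ge1}A_i\times X_i.\tag{7}$$

A Chern number of $X_i$ has the form $\langle v^{i+1}\Phi,[W]\rangle$, where $\Phi$ is a polynomial in $v$ and the Chern classes of $W$. Since $W_D$ is dual to $pv$,
$$p\,\langle v^{i+1}\Phi,[W]\rangle=\langle v^i\Phi,[W_D]\rangle.$$
As $TW|_{W_D}=TW_D\oplus L^p$, the right side is a characteristic number of $(W_D,L)$. It vanishes by Step 3. So all $X_i$, including $X_0$, are numerically trivial.

Cap off the sum in (7) with the manifolds $A_i\times V(X_i)$. Together with (6), this gives $uX\sim pX_0$. Choose integers $u',p'$ with $u'u+p'p=1$. Then $X\sim p(u'X_0+p'X)$, and we take $X'=u'X_0+p'X$. ∎

## 4. A null-bordism from the Dirac equation

**Proposition 4.** *One constructs a null-bordism of $d!\,X$.*

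### 4.1 Kernel loci

Let $a:F^+\to F^-$ be a map between complex bundles of equal rank over a $U$-manifold $O$, invertible outside a compact set. On the projective bundle of lines $\mathbb P(F^+)$, it defines the section $(a,0)$ of
$$\operatorname{Hom}\big(\mathcal O(-1),\,F^-\oplus\mathbb C^{m-1}\big).$$
This section has compact zero set. Let $\mathcal Z(a)$ denote a zero locus of it. It has dimension $\dim O-2m$.

We use the following *reduction property*. Suppose $F_0^-\subset F^-$ is a subbundle with $F_0^-+\operatorname{im}a=F^-$ everywhere. Put $F_0^+=a^{-1}(F_0^-)$, and let $a_0:F_0^+\to F_0^-$ be the restriction of $a$. Then every $\mathcal Z(a_0)$ is also a $\mathcal Z(a)$.

Indeed, the component of the section in $\operatorname{Hom}(\mathcal O(-1),F^-/F_0^-)$ vanishes exactly along $\mathbb P(F_0^+)$. Its normal derivative there is a complex linear isomorphism. So only the remaining components need to be perturbed.

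### 4.2 A matrix function with kernel locus $\pm d!\,X$

On the total space of $\gamma\to P$, Clifford multiplication by the base point is a bundle map $\tau:\Lambda^{ev}\gamma\to\Lambda^{odd}\gamma$. It is invertible off the zero section. Hence $C=\mathcal Z(\tau)$ is a closed $U$-manifold over $P$ of dimension $\dim P$.

We compute its degree on a fibre $\mathbb C^m$. After stabilization, $\tau$ extends to a map $F^+\to\mathbb C^r$ over $S^{2m}$. It represents the Bott class, so $\langle ch_m(F^+),[S^{2m}]\rangle=\pm1$. The degree is
$$\langle c_1(\mathcal O(1))^{r+m-1},[\mathbb P(F^+)]\rangle=\pm\langle c_m(F^+),[S^{2m}]\rangle=\pm(m-1)!=\pm d!.$$

The manifold $g^*C$ is a kernel locus of the pullback $\tau_\nu$ of $\tau$ to $U$. Choose a complement $\nu'$ with $\Lambda^{odd}\nu\oplus\nu'=\mathbb C^r$. Glue $\Lambda^{ev}\nu\oplus\nu'$ over $U$ to $\mathbb C^r$ over $\Omega\setminus X$ by means of $\tau_\nu\oplus1$. This gives a bundle $F^+$ over $\Omega$ and a map $a:F^+\to\mathbb C^r$ that is the identity outside $U$. By the reduction property and Lemma 2,
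$$\mathcal Z(a)\sim\pm d!\,X.\tag{8}$$

Give $F^+$ a connection that is trivial outside a ball, and trivialize $F^+$ by radial parallel transport. Then $a$ becomes a matrix function which, outside that ball, is invertible and constant along rays. Rescale the trivialization so that $a(z)$ is multiplied by $(1+|z|^2)^{1/2}$. Now $a$ has bounded first derivatives, and $\|a(z)^{-1}\|=O(|z|^{-1})$ at infinity.

### 4.3 The rotation

Consider the graded tensor product $\mathcal S=\Lambda^*\mathbb C^k\,\hat\otimes\,(\mathbb C^r\oplus\mathbb C^r)$. Let $\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication by the $i$-th basis vector. Put
$$c_i=\varepsilon_i+\iota_i,\qquad\bar c_i=\varepsilon_i-\iota_i,\qquad c(y)=\sum y_ic_i,\qquad\hat a=1\,\hat\otimes\begin{pmatrix}0&a^*\\a&0\end{pmatrix}.$$
The operators $c_i$, $\bar c_i$ and $\hat a(z)$ are odd and anticommute pairwise, with $c_i^2=1$ and $\bar c_i^2=-1$. By the growth of $a$, there are $\varrho,\delta>0$ such that
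$$|y'|^2+\hat a(z')^2\ge\delta(|y'|^2+|z'|^2)\quad\text{whenever}\quad|y'|^2+|z'|^2\ge\varrho^2.\tag{9}$$

Let $h(y)=2\varrho(1+|y|^2)^{1/2}$ and $\varphi=\nabla h$. Then $\varphi$ is bounded, and $|\varphi|\to2\varrho$ at infinity. The Hessian $(h_{ij})$ is positive definite and tends to zero at infinity.

For $(z,\theta)\in\Omega\times[0,\pi/2]$, define an odd self-adjoint operator on $\mathcal S$-valued functions of $y\in\mathbb R^k$ by
$$Q_{z,\theta}=\sum_i\bar c_i\frac{\partial}{\partial y_i}+c(y')+\hat a(z'),\qquad
\begin{aligned}y'&=\varphi(y)\cos\theta-z\sin\theta,\\ z'&=\varphi(y)\sin\theta+z\cos\theta.\end{aligned}$$
Since $\varphi$ is bounded, this is a smooth family of bounded maps from the Sobolev space $H^1$ to $L^2$.

**The family is Fredholm, and invertible for large $|z|$.** The anticommutation relations give
$$Q_{z,\theta}^2=-\sum_i\partial_i^2+|y'|^2+\hat a(z')^2+\sum_i\bar c_i\,\partial_i\big(c(y')+\hat a(z')\big).$$
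The last term is a multiplication operator. It is bounded and tends to zero as $|y|\to\infty$, uniformly in $(z,\theta)$. Also $|y'|^2+|z'|^2=|z|^2+|\varphi(y)|^2$.

By (9), the zeroth-order part of $Q_{z,\theta}^2$ is at least $\delta\varrho^2/2$ for $y$ outside a ball. By Rellich's lemma, $Q_{z,\theta}$ is therefore Fredholm. If $|z|$ is large, the zeroth-order part is at least $1$ for all $y$ and $\theta$, so $Q_{z,\theta}$ is invertible.

**The end $\theta=0$.** Here $Q_{z,0}=Q_0+\hat a(z)$, where $Q_0=\sum\bar c_i\partial_i+c(\nabla h)$ is Witten's deformation of the de Rham operator. We have
$$Q_0^2=\sum_i(\partial_i+h_i)^*(\partial_i+h_i)+2\sum_{i,j}h_{ij}\varepsilon_i\iota_j .$$
The second sum is positive on forms of positive degree. Hence
$$\mathcal K_0:=\ker Q_0=e^{-h}\otimes(\mathbb C^r\oplus\mathbb C^r).$$
Since $\hat a(z)$ anticommutes with $Q_0$, the operator $Q_{z,0}$ preserves $\mathcal K_0$ and is invertible on $\mathcal K_0^\perp$. On $\mathcal K_0$ it equals $\hat a(z)$.

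**The end $\theta=\pi/2$.** Here $Q_{z,\pi/2}=Q_1-c(z)$, where $Q_1=\sum\bar c_i\partial_i+\hat a(\varphi(y))$ anticommutes with every $c_i$. Thus $\mathcal K_1:=\ker Q_1$ is a finite-dimensional graded module over the Clifford algebra generated by $c_1,\dots,c_k$. The operator $Q_{z,\pi/2}$ is invertible on $\mathcal K_1^\perp$ and equals $-c(z)$ on $\mathcal K_1$.

**The bordism.** Let $Q^+$ be the part of $Q$ that maps even elements to odd ones. It fails to be invertible only on a compact set of parameters. So there is a finite-dimensional space $\mathcal W^-\subset L^2(\mathbb R^k;\mathcal S^-)$ with
$$\mathcal W^-+\operatorname{im}Q^+_{z,\theta}=L^2(\mathbb R^k;\mathcal S^-)\quad\text{for all }(z,\theta).$$
For instance, take the span of sufficiently many Hermite functions. Enlarge $\mathcal W^-$ to contain $\mathcal K_0^-$ and $\mathcal K_1^-$.

The spaces $(Q^+_{z,\theta})^{-1}\mathcal W^-$ form a smooth bundle $\mathcal W^+$ over $\Omega\times[0,\pi/2]$. Its rank is $\dim\mathcal W^-$, because the index is zero. Take a kernel locus of $Q^+:\mathcal W^+\to\mathcal W^-$, using the reduction property at the two ends. It is a bordism
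$$\mathcal Z(a)\sim\mathcal Z\big(-c(z):\mathcal K_1^+\to\mathcal K_1^-\big).\tag{10}$$

### 4.4 Closing the far end

We claim that $\mathcal K_1$ has an invertible, odd, self-adjoint operator $J$ that anticommutes with all $c_i$. We use the classification of graded complex Clifford modules [ABS].

If $k$ is odd, the unique irreducible graded module extends to a module with $k+1$ generators. The extra generator gives $J$.

If $k$ is even, there are two irreducible graded modules, and their sum extends. So it suffices to show that their multiplicities $n_\pm$ in $\mathcal K_1$ agree. Consider the integral over $\Omega$ of the compactly supported Chern character of a bundle map. It is unchanged by homotopy and by reduction, so it takes the same value on $a$ and on $-c(z)|_{\mathcal K_1^+}$.

On the latter map its value is $\pm(n_+-n_-)$. On $a$, it is the integral of the Chern character of the $K$-theory Thom class of $\nu$. That is a rational combination of Chern numbers of $X$, and so it is zero. This proves the claim.

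The conditions on $J$ other than invertibility are linear, so a generic solution of them is invertible. For $\mu\in[0,1]$ we have
$$(-c(z)+\mu J)^2=|z|^2+\mu^2J^2 .$$
Thus $-c(z)+\mu J$ is invertible except at $z=0$, $\mu=0$. A kernel locus of this homotopy is a null-bordism of the right side of (10). Together with (8), this proves Proposition 4. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** If $d=0$, the signed number of points of $X$ is zero, and we join the points in pairs by intervals. If $d=1$, we fill each circle with a disc. The $U$-structure extends because $SO/U$ is simply connected.

Let $d\ge2$. Apply Proposition 3 once for each prime factor of $d!$, counted with multiplicity. This gives a bordism from $X$ to $d!\,X''$, where $X''$ is numerically trivial of dimension $d$. Apply Proposition 4 to $X''$. Let $V(X)$ be the union of the two bordisms. ∎

**Proof of Theorem B.** Write $\Sigma=\Sigma(M)$. We first construct the manifold with corners.

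Let $g:\Sigma\to P'$ be a generic map to a Grassmannian classifying $E_M$. Lemma 1, applied to the diagonal $P'\to P'\times P'$, gives a bordism from the diagonal to $\sum A_{\alpha\beta}\times P_\alpha\times P_\beta$. Pull this back along $g$ in the first factor. We obtain a bordism over the second factor
$$\Sigma\sim\sum A_{\alpha\beta}\times g^*P_\alpha\times P_\beta ,$$
in which the right side maps to $P'$ through the $P_\beta$. Each $g^*P_\alpha$ has odd dimension, so we can cap off the right side using the manifolds $V(g^*P_\alpha)$.

The result is a compact $U$-manifold $Z$ of dimension $2n+2$ with $\partial Z=\Sigma$, together with a bundle $E_1$ extending $E_M$. A stable complement $E_2$ of $E_1$ in $TZ$ extends $E_M'$. Introduce a corner along $M$, with faces $\partial_2Z=V(M)$ and $\partial_1Z=-V(M)$. Then $Z$ is a $(U,fr)^2$-manifold with corner $M$.

Extend the given connections to connections $\nabla_1,\nabla_2$ on $E_1,E_2$. By (1),
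$$f(M)\equiv\int_Z(Ell(\nabla_1)-1)(Ell_0(\nabla_2)-1).$$
The integral $\int_ZEll(\nabla_1)$ lies in $\mathcal M_{n+1}$, and $\int_ZEll_0(\nabla_2)$ is a constant. Therefore
$$f(M)\equiv\int_ZTd(\nabla_1\oplus\nabla_2)\,ch\big(\Theta(E_1)\,\Theta_0(E_2)\big).$$
Now write
$$\Theta(E_1)\Theta_0(E_2)=(\Theta(E_1)-1)(\Theta_0(E_2)-1)+(\Theta_0(E_2)-1)+\Theta(E_1).$$

The first term is a product of classes relative to the two faces, so its coefficients lie in $K(Z,\partial Z)\otimes R$. By the index theorem on the double of $Z$, it contributes an element of $R[[q]]$. The second term contributes a constant. By (2), the third contributes $e(\Sigma;\Theta(E_M))$ modulo $R[[q]]$. Dropping its constant term gives the formula. ∎

## 6. Proof of Theorem C

By (3) and the geometric description of cobordism [Q], there is a proper complex-oriented map $\pi:\mathcal X\to\mathcal B$ with $\partial\mathcal X=\mathcal F$. It need not be a fibration, and it is used only in the proof. Its stable relative tangent bundle $T_\pi$ is trivialized over $\mathcal F$. The differentiable Riemann–Roch theorem says that
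$$\pi_*\big(Td(T_\pi)\,ch\,x\big)=ch\,\pi_!x\qquad\text{for }x\in K(\mathcal X,\mathcal F).$$

Put $\mathcal L=ch\big((K(\mathcal B)\otimes R)[[q]]\big)$, and define
$$\hat e^{\,0}=\pi_*(Td(T_\pi)-1),\qquad G^0=\pi_*(Ell(T_\pi)-1).$$
The part of $G^0$ of degree $2j$ has weight $r+j$. Riemann–Roch, applied to the coefficients of $\Theta(T_\pi)-1$, gives
$$G^0-\hat e^{\,0}\in\mathcal L,\qquad\pi_*(Ell_0(T_\pi)-1)-\hat e^{\,0}\in\mathcal L.\tag{11}$$

**Existence of $\hat e$, $G$ and $\mathcal E$.** Let $g:C\to\mathcal B$ be a closed even-dimensional $U$-manifold. Make $\pi$ transverse to $g$ by a small homotopy fixed on $\mathcal F$. Then $g^*\mathcal X$ bounds $g^*\mathcal F$. The form $Td(\nabla^C)$ has no component of degree $\dim g^*\mathcal X$, so (2) gives
$$e(g^*\mathcal F;1)\equiv\int_{g^*\mathcal X}Td(\nabla^C)\big(Td(\nabla^{T_\pi})-1\big)=\langle Td(C)\,g^*\hat e^{\,0},[C]\rangle\pmod{\mathbb Z}.$$
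Thus $\hat e^{\,0}$ is an $e$-class.

The cycles $(C,g)$ generate $K_0(\mathcal B)$ by the Conner–Floyd theorem [CF]. The map $K^0(\mathcal B)\to\operatorname{Hom}(K_0(\mathcal B),\mathbb Z)$ is onto by the universal coefficient theorem. Hence every $e$-class $\hat e$ differs from $\hat e^{\,0}$ by an element of $ch\,K(\mathcal B)$. By (11), $G=G^0$ satisfies $G-\hat e\in\mathcal L$, as required.

**The formulas.** Now let $\hat e$, $G$ and $\mathcal E$ be arbitrary as in the theorem, and let $\dim M=2n$. Choose a $U$-null-bordism $B\to\mathcal B$ of $Y$, and make $\pi$ transverse to $B$ and $Y$ as above. For $x\in H^{ev}(\mathcal B;\mathbb C)[[q]]$ put
$$I(x)=\big\langle(Ell(TB)-Td(TB))\,x,[B,Y]\big\rangle .$$
We have $Ell(TB)-Td(TB)=Td(TB)\,ch(\Theta(TB)-1)$, and the coefficients of $\Theta(TB)-1$ lie in $K(B,Y)\otimes R$. The index theorem therefore gives $I(\mathcal L)\subset R[[q]]$.

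The fibre product $B\times_{\mathcal B}\mathcal X$ is a $(U,fr)^2$-manifold with corner $M$, where $E_1=TB$ and $E_2=T_\pi$. By (1) and the projection formula,
$$f(M)\equiv\big\langle(Ell(TB)-1)\,\pi_*(Ell_0(T_\pi)-1),[B,Y]\big\rangle\equiv I\big(\pi_*(Ell_0(T_\pi)-1)\big).$$
The second step changes only the constant term. By (11) it follows that
$$f(M)\equiv I(\hat e)\equiv I(G).$$
Up to a constant, $I(\hat e)$ equals $\langle\hat e\,(Ell-Ell_0)(TB),[B,Y]\rangle$. This proves the last assertion of the theorem.

Finally, choose a connection $\nabla$ on the stable tangent bundle of $B$ that is trivial near $Y$. Then
$$I(G)=\int_BEll(\nabla)\,G-\int_BTd(\nabla)\big(\hat e+ch(\nabla^{\mathcal E})-d\omega\big).$$
The first integral is a modular form of weight $r+\frac12\dim B=n+1$. In the second, the term with $\hat e$ is constant. By (2) and Stokes' theorem, the remaining two terms give $-e(Y;\mathcal E)+\int_Y\omega$ modulo $R[[q]]$. ∎

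**Special cases.** If $\mathcal B$ is a point, then $G$ is a modular form congruent to $e_{\mathbb C}(\mathcal F)$ modulo $R[[q]]$. The theorem becomes the product formula $f(Y\times\mathcal F)\equiv-(G-e_{\mathbb C}(\mathcal F))\,e_{\mathbb C}(Y)$ of [vB1].

For the circle bundle of a line bundle with first Chern class $x$, take $\hat e=(Td(x)-1)/x$, $G=(Ell(x)-1)/x$ and $\omega=0$. This gives the circle bundle formula of [vB2], in the group (1).
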